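\documentclass[12pt,oneside,a4paper]{amsart}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{a4wide}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{deft}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}

\newcommand\CC{\mathbb{C}}
\newcommand\TT{\mathbb{T}}
\newcommand\DD{\mathbb{D}}
\newcommand{\vep}{\varepsilon}

\begin{document}
\title[\sf Overcomplete reproducing kernels in model spaces]
{Overcomplete reproducing kernels in model spaces: an elementary approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baranov, Hartmann and Kellay proved that a model space $K_\theta$ has an overcomplete
sequence of reproducing kernels at points tending to $\zeta\in\TT$ exactly when it has the
zero localization property at $\zeta$, and that $\zeta$ is then an Ahern--Clark point.
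We give a short self-contained proof, in which both assertions come from one
approximation lemma. The same argument shows that $\zeta$ is an Ahern--Clark point of every
order, without the use of Clark measures. We also shorten the construction of uniformly
minimal sequences of kernels with no Riesz subsequence.
\end{abstract}
\maketitle

\section{Introduction and Main Results}

Let $\theta$ be a nonconstant inner function in the unit disc $\DD$. We work in the
{\it model space}
$$
K_\theta=H^2\ominus\theta H^2,
$$
where $H^2$ is the Hardy space (see \cite{nik} for background). Evaluation at
$\lambda\in\DD$ is represented in $K_\theta$ by the {\it reproducing kernel} $k_\lambda$, and
$$
k_\lambda(z)=\frac{1-\overline{\theta(\lambda)}\theta(z)}{1-\overline\lambda z},
\qquad
\|k_\lambda\|^2=\frac{1-|\theta(\lambda)|^2}{1-|\lambda|^2}.
$$
We put $\widetilde k_\lambda=k_\lambda/\|k_\lambda\|$.

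A sequence of vectors is {\it overcomplete} if all of its subsequences are complete.
Thus $\{k_{\lambda_n}\}$ is overcomplete when no nonzero $f\in K_\theta$ satisfies
$f(\lambda_n)=0$ for infinitely many $n$. This holds if the $\lambda_n$ are distinct and
converge to a point near which all functions of $K_\theta$ are analytic. Nikolski asked when
it can happen otherwise (see \cite{BHK}), which leads to the following question.
\medskip

\noindent
{\bf Problem.} {\it Which points $\zeta\in\TT=\partial\DD$ are limits of sequences
$\{\lambda_n\}\subset\DD$ such that $\{k_{\lambda_n}\}$ is overcomplete in $K_\theta$?}
\medskip

Chalendar, Fricain and Partington \cite{CFP} connected this question with the conditions of
Ahern and Clark \cite{AC}. To state these, let $z_j$ be the zeros of $\theta$, repeated
according to multiplicity, and let $\nu$ be the measure on $\TT$ of its singular factor. Then
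$$
\mu=\sum_j(1-|z_j|^2)\,\delta_{z_j}+\nu
$$
is a finite measure on $\overline\DD$, and the {\it Ahern--Clark sets} are
$$
AC_n(\theta)=\Big\{\zeta\in\TT:\ \int\frac{d\mu(w)}{|\zeta-w|^{2n+2}}<\infty\Big\},
\quad n\ge0,\qquad AC(\theta)=AC_0(\theta).
$$

The problem was solved by Baranov, Hartmann and Kellay \cite{BHK}. Their answer uses a notion
which originates in the work of Abakumov, Baranov and Belov \cite{ABB} on de Branges spaces.
For $\zeta\in\TT$, an integer $N\ge1$ and $\gamma>1$, let
$$
\Gamma_{N,\gamma}=\{z\in\DD:\ |z-\zeta|^N\le\gamma(1-|z|)\}.
$$
These regions are the Stolz angles when $N=1$ and are tangential when $N>1$.
The closure of each of them meets $\TT$ only at $\zeta$.

\begin{deft}
We call $\zeta$ a point of localization for $K_\theta$ if the zero set of every nonzero
$f\in K_\theta$ has finite intersection with every Stolz angle $\Gamma_{1,\gamma}$.
\end{deft}

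Our main purpose is to give a simpler proof of the following result. It is
\cite[Theorem 1.2]{BHK}, with \cite[Lemma 2.5]{BHK} included as condition (3).

\begin{thm}
\label{loc}
For $\zeta\in\TT$ the three conditions below are equivalent.
\begin{enumerate}
\item The system $\{k_{\lambda_n}\}$ is overcomplete for some sequence $\lambda_n\to\zeta$ in $\DD$.
\item $\zeta$ is a point of localization for $K_\theta$.
\item The zero set of every nonzero $f\in K_\theta$ has finite intersection with every region
$\Gamma_{N,\gamma}$.
\end{enumerate}
Each of them implies that $\zeta\in AC(\theta)$.
\end{thm}

In \cite{BHK} the equivalence is proved in the upper half-plane. A function with infinitely
many zeros is multiplied by a quotient of two lacunary canonical products, and one has to
estimate this quotient and check that the result still lies in the model space. This technique
comes from \cite{ABB} and is used again in \cite{ABB2}. The conclusion $\zeta\in AC(\theta)$ is
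obtained by a separate argument, which relies on the extraction of Riesz sequences, on
Aleksandrov's theorem \cite{Al} that the functions continuous in $\overline\DD$ are dense in
$K_\theta$, and on the Julia--Carath\'eodory theorem. We know of no other proof.

We keep from \cite{ABB, BHK} the idea of exchanging old zeros for new ones at the cost of a
polynomial factor, but we only ever move one zero at a time. By Lemma \ref{main} below,
overcompleteness fails as soon as the functions of some nonzero linear subspace can be made to
vanish at $\lambda_n$ by small perturbations within that subspace. One choice of the subspace
gives the equivalence, and another gives the Ahern--Clark condition. None of the tools listed
above is needed. We use only the definition of $K_\theta$ and the canonical factorization of
$\theta$.

The last assertion of Theorem \ref{loc} has a stronger form, \cite[Theorem 1.3]{BHK}.

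\begin{thm}
\label{high}
If $\zeta$ satisfies the conditions of Theorem \ref{loc}, then $\zeta\in AC_n(\theta)$ for all
$n\ge0$.
\end{thm}

The original proof constructs an auxiliary model space from a weighted Clark measure.
We observe instead that condition (3) forces the kernels to be bounded in every
$\Gamma_{N,\gamma}$, after which a covering argument suffices. The link between tangential
boundary behavior and conditions on $\mu$ is classical; see Cargo \cite{Ca}, Protas \cite{Pr}
and, for recent work, Luo and Malman \cite{LM}.

Finally, we consider the second geometric property studied in \cite{BHK}. A sequence of unit
vectors is {\it uniformly minimal} if the distances from each of its terms to the span of the
others have a positive lower bound. It is called UMNR if, in addition, none of its subsequences
is a Riesz sequence. Let
$\sigma(\theta)=\{\zeta\in\TT:\liminf_{z\to\zeta}|\theta(z)|=0\}$. The next statement is
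\cite[Theorem 1.8]{BHK}.

\begin{thm}
\label{umnr}
Every $\zeta\in AC(\theta)\cap\sigma(\theta)$ is the limit of a sequence
$\{\lambda_n\}\subset\DD$ for which $\{\widetilde k_{\lambda_n}\}$ is UMNR.
\end{thm}

Here we choose the points as in \cite{BHK} and simplify only the verification.

Throughout, $\|\cdot\|$ and $(\cdot,\cdot)$ are the norm and the inner product of $H^2$, and
$A\lesssim B$ stands for $A\le CB$ with $C$ independent of the variables in question.
Results of \cite{BHK} are numbered as in the arXiv version.
\bigskip

\section{Preliminaries}

\subsection{An approximation lemma}
The following gliding hump argument is related to the fact that bounded overcomplete sequences
are relatively compact (\cite{CFP}; see \cite{FZ} for general Banach spaces). It is important
that the subspace $M$ is not required to be closed.

\begin{lem}
\label{main}
Let $\{\lambda_n\}\subset\DD$ and let $M\ne\{0\}$ be a linear subspace of $K_\theta$. Suppose that
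\begin{equation}
\tag{$*$}
\text{every $f\in M$ is the norm limit of functions $f_n\in M$ with $f_n(\lambda_n)=0$.}
\end{equation}
Then $\{k_{\lambda_n}\}$ is not overcomplete.
\end{lem}

\begin{proof}
For $a\in\DD$, the subspace $M_a=\{f\in M: f(a)=0\}$ again has property $(*)$. Indeed, if
$M_a\ne M$, fix $g\in M$ with $g(a)=1$. Given $f\in M_a$, take $f_n\to f$ and $g_n\to g$ as in
$(*)$. For large $n$ the functions
$$
f_n-\frac{f_n(a)}{g_n(a)}\,g_n
$$
belong to $M_a$ and vanish at $\lambda_n$, and they tend to $f$. By induction, $(*)$ holds for
the subspace of functions in $M$ vanishing on any given finite set.

Starting from any $h_0\in M$ with $\|h_0\|=1$, we can therefore choose, one after another,
indices $n_1<n_2<\dots$ and functions $h_j\in M$ such that
$$
h_j(\lambda_{n_1})=\dots=h_j(\lambda_{n_j})=0,\qquad \|h_j-h_{j-1}\|<3^{-j}.
$$
Their limit $h\in K_\theta$ vanishes at every $\lambda_{n_j}$, and $\|h\|\ge1/2$.
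\end{proof}

As a first application we recover the norm bound of \cite[Corollary 2.3]{BHK}.

\begin{coro}
\label{bdd}
If $\{k_{\lambda_n}\}$ is overcomplete, then $\sup_n\|k_{\lambda_n}\|<\infty$.
\end{coro}

\begin{proof}
Otherwise, passing to a subsequence, we may assume that $\|k_{\lambda_n}\|\to\infty$. The subspace
$M=K_\theta\cap H^\infty$ contains all the kernels. For $f\in M$ put
$f_n=f-f(\lambda_n)k_{\lambda_n}/\|k_{\lambda_n}\|^2$. Then $f_n\in M$, $f_n(\lambda_n)=0$ and
$\|f_n-f\|\le\|f\|_\infty/\|k_{\lambda_n}\|\to0$. This contradicts Lemma \ref{main}.
\end{proof}

\subsection{Two classical facts}
\label{facts}
First, if $f\in K_\theta$ vanishes at $a\in\DD$, then $f/(z-a)\in K_\theta$. Indeed, this
function is in $H^2$, and
$\big(\frac{f}{z-a},\theta h\big)=\big(f,\theta\frac{zh}{1-\overline az}\big)=0$ for all
$h\in H^2$. Hence the zero can be moved to any point $\lambda\in\CC$:
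\begin{equation}
\label{move}
\frac{z-\lambda}{z-a}\,f=f+(a-\lambda)\frac{f}{z-a}\in K_\theta.
\end{equation}

Second, we have
\begin{equation}
\label{lower}
|\theta(\lambda)|^2\,U(\lambda)\le\|k_\lambda\|^2,\qquad\text{where}\quad
U(\lambda)=\int\frac{d\mu(w)}{|1-\overline w\lambda|^2},\quad\lambda\in\DD.
\end{equation}
To see this, recall that the Blaschke factors $b_j$ and the singular factor $S$ of $\theta$ satisfy
\begin{equation}
\label{factors}
\frac{1-|b_j(\lambda)|^2}{1-|\lambda|^2}=\frac{1-|z_j|^2}{|1-\overline{z_j}\lambda|^2},
\qquad
\frac{\log|S(\lambda)|^{-2}}{1-|\lambda|^2}=2\int_\TT\frac{d\nu(w)}{|1-\overline w\lambda|^2}.
\end{equation}
Since $1-x\le\log\frac1x\le\frac1x-1$ for $x>0$, it follows that, when $\theta(\lambda)\neq0$,
$$
(1-|\lambda|^2)U(\lambda)\le\log|\theta(\lambda)|^{-2}\le|\theta(\lambda)|^{-2}-1.
$$
This is \eqref{lower}, which is trivial when $\theta(\lambda)=0$.
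\bigskip

\section{Overcompleteness and localization of zeros}

\noindent
{\it Proof of Theorem \ref{loc}.}
The implication $(3)\Longrightarrow(2)$ is the case $N=1$. For $(2)\Longrightarrow(1)$ take
$\lambda_n=(1-1/n)\zeta$.

$(1)\Longrightarrow(3)$. Let $\lambda_n\to\zeta$ be as in (1), and suppose that a nonzero
$F\in K_\theta$ has distinct zeros $a_1,a_2,\dots$ in $\Gamma_{N,\gamma}$. Then $|a_n|\to1$, so
$a_n\to\zeta$. For $z\in\TT$ we have $1-|a_n|\le|z-a_n|\le2$, and therefore
\begin{equation}
\label{geom}
|z-\zeta|^N\le2^N\big(|z-a_n|^N+|a_n-\zeta|^N\big)\le C|z-a_n|,
\qquad C=2^N(2^{N-1}+\gamma).
\end{equation}
Consider the linear subspace
$$
M=\big\{f\in K_\theta\cap(z-\zeta)^NH^2:\ f(a_j)=0\ \text{for all but finitely many }j\big\}.
$$
It is nonzero: by $N$ applications of \eqref{move}, it contains
$(z-\zeta)^NF/\prod_{j=1}^N(z-a_j)$.

Let $f=(z-\zeta)^Nh\in M$, where $h\in H^2$. For large $n$ we have $f(a_n)=h(a_n)=0$, and we put
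$$
f_n=\frac{z-\lambda_n}{z-a_n}\,f.
$$
Then $f_n\in M$ by \eqref{move}, and $f_n(\lambda_n)=0$. By \eqref{geom},
$$
\|f_n-f\|=|a_n-\lambda_n|\,\Big\|\frac{(z-\zeta)^N}{z-a_n}\,h\Big\|
\le C\,|a_n-\lambda_n|\,\|h\|\to0.
$$
So $M$ has property $(*)$, and Lemma \ref{main} contradicts (1).

It remains to show that (1) implies $\zeta\in AC(\theta)$. By Corollary \ref{bdd} the norms
$\|k_{\lambda_n}\|$ are bounded. In particular $|\theta(\lambda_n)|\to1$, and Fatou's lemma
together with \eqref{lower} gives
$$
\int\frac{d\mu(w)}{|\zeta-w|^2}\le\liminf_{n\to\infty}U(\lambda_n)
\le\sup_n\|k_{\lambda_n}\|^2<\infty.
$$
\qed

\begin{rem}
{\rm One may also allow points $\lambda_n\in AC(\theta)$ in condition (1). At such points the
non-tangential limit is a bounded functional on $K_\theta$ \cite{AC}, so the proofs of Lemma
\ref{main} and of $(1)\Longrightarrow(3)$ apply unchanged.}
\end{rem}
\medskip

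\noindent
{\it Proof of Theorem \ref{high}.}
Fix $N\ge1$ and let $\Gamma=\Gamma_{N,3^N}$. By (3), every sequence in $\Gamma$ which tends to
$\zeta$ gives an overcomplete system of kernels. Hence
$\sup_{\lambda\in\Gamma}\|k_\lambda\|<\infty$ by Corollary \ref{bdd}. In view of \eqref{lower},
for all $\lambda\in\Gamma$ close enough to $\zeta$ we have
\begin{equation}
\label{near}
|\theta(\lambda)|\ge1/2,\qquad U(\lambda)\lesssim1.
\end{equation}

Let $\delta>0$ be small, $\vep=\delta^N$ and $\Delta_\delta=\{w:|w-\zeta|\le\delta\}$. Every point
$\lambda\in\Delta_{3\delta}$ with $|\lambda|\le1-\vep$ lies in $\Gamma$, and so satisfies
\eqref{near}. In particular it is not a zero of $\theta$. Thus the restriction of $\mu$ to
$\Delta_\delta$ is carried by the annulus $1-\vep\le|w|\le1$.

Cover this annulus by $O(1/\vep)$ discs $D$ of radius $2\vep$ with centers on the circle
$|\lambda|=1-\vep$. If such a disc meets $\Delta_\delta$, then its center $\lambda$ lies in
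$\Delta_{3\delta}$, so \eqref{near} applies. For $w\in D$ we have
$|1-\overline w\lambda|\le1-|\lambda|^2+|w-\lambda|\le4\vep$, whence
$\mu(D)\le16\vep^2U(\lambda)\lesssim\vep^2$. Adding up, we get
$$
\mu(\Delta_\delta)\lesssim\vep=\delta^N.
$$
Summation over $\delta=2^{-m}$ shows that $\int|\zeta-w|^{-p}\,d\mu(w)<\infty$ for $0<p<N$.
Since $N$ is arbitrary, the theorem follows.
\qed
\bigskip

\section{Uniformly minimal non-Riesz sequences}

\noindent
{\it Proof of Theorem \ref{umnr}.}
The formulas \eqref{factors}, combined with $1-e^{-t}\le t$ and with
$1-\prod x_j\le\sum(1-x_j)$ for $x_j\in[0,1]$, give $\|k_\lambda\|^2\le2U(\lambda)$. Also,
$|1-r\overline w\zeta|\ge|\zeta-w|/2$ for $|w|\le1$ and $0\le r<1$. As $\zeta\in AC(\theta)$, it
follows that $R=\sup_{0\le r<1}\|k_{r\zeta}\|$ is finite. On the other hand, as
$\zeta\in\sigma(\theta)$, the continuous function $\|k_\lambda\|$ is unbounded on each convex set
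$\{\lambda\in\DD:|\lambda-\zeta|<1/n\}$. This set therefore contains a point $\lambda_n$ with
$\|k_{\lambda_n}\|=2R$.

Weak convergence implies pointwise convergence, so any weak limit of kernels at points tending
to $\zeta$ has the form $u=(1-\overline\eta\theta)/(1-\overline\zeta z)$ with $\eta\in\CC$.
At most one function of this form lies in $H^2$, because
$\theta/(1-\overline\zeta z)\notin H^2$. By weak compactness, $k_{\lambda_n}$ (as $n\to\infty$)
and $k_{r\zeta}$ (as $r\to1$) converge weakly to the same function $u$. Thus $\|u\|\le R$, and
$u\ne0$ since $\theta$ is nonconstant. Riesz sequences tend weakly to zero, so
$\{\widetilde k_{\lambda_n}\}$ has no Riesz subsequence.

Let $y_n$ be the orthogonal projection of $\widetilde k_{\lambda_n}$ onto $u^\perp$. Then
$y_n\to0$ weakly and $\|y_n\|^2\to1-\|u\|^2/(4R^2)\ge3/4$. After passing to a subsequence we have
$\|y_n\|^2\ge1/2$ and $|(y_m,y_n)|\le2^{-m-n}$ for all distinct $m,n\ge1$. For finite sums, the
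Cauchy--Schwarz inequality now gives
$$
\Big\|\sum c_n\widetilde k_{\lambda_n}\Big\|^2\ge\Big\|\sum c_ny_n\Big\|^2
\ge\frac12\sum|c_n|^2-\Big(\sum2^{-n}|c_n|\Big)^2\ge\frac16\sum|c_n|^2.
$$
Hence this subsequence is uniformly minimal, and so it is UMNR.
\qed

\end{document}
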